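\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\PSL}{\mathbf{PSL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of the Prime Geodesic Theorem\\ for the Picard manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\theta$ be a subconvexity exponent for quadratic $L$-functions over $\Q(i)$.
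Balkanova and Frolenkov bounded the remainder in the Prime Geodesic Theorem for
$\PSL(2,\Z[i])$ by $O(X^{3/2+\theta/2+\epsilon})$. We prove this estimate without
spectral theory, by cutting the set of traces into dyadic squares and applying
Weil's bound on each square.
\end{abstract}

\section{Introduction}

Closed geodesics on a hyperbolic manifold of finite volume obey a counting law
similar to that of the prime numbers. We consider this law for the quotient of
hyperbolic three-space $\HH^3$ by the Picard group $\Gamma=\PSL(2,\Z[i])$.
Let $\pi_\Gamma(X)$ count the primitive hyperbolic and loxodromic classes of norm at
most $X$, let $\Psi_\Gamma(X)$ be the corresponding Chebyshev function (see
Section~\ref{sec:problem}), and put
\[
E_\Gamma(X)=\Psi_\Gamma(X)-X^2/2.
\]

Sarnak \cite{Sarnak} showed that $E_\Gamma(X)\ll X^{5/3+\epsilon}$. The exponent
was lowered to $11/7$ by Koyama \cite{Koyama} under a mean Lindel\"of hypothesis,
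and to $13/8$ unconditionally in \cite{BCCFL}.

Balkanova and Frolenkov \cite{BF} related the problem to quadratic $L$-functions.
Given a quadratic extension of $\kk=\Q(i)$, let $D\in\Z[i]$ generate its relative
discriminant and let $\chi_D$ be its character. We fix $\theta,A\ge0$ such that
\begin{equation}\label{subconvexity}
L(1/2+it,\chi_D)\ll (1+|t|)^A|D|^{\theta+\epsilon}
\end{equation}
for all such extensions and all real $t$. As in \cite{BF}, $|D|$ is the ordinary
absolute value. Convexity allows us to assume that $\theta\le1/2$, the bound of
Nelson \cite{Nelson} is $\theta=1/3$, and the Lindel\"of hypothesis is $\theta=0$.

Our purpose is to give a simple proof of the following result,
which is \cite[Theorem 1.2]{BF}.

\begin{thm}\label{thm:pgt}
For $X\ge2$ we have
\begin{equation}\label{pgt}
E_\Gamma(X)\ll X^{3/2+\theta/2+\epsilon},\qquad
\pi_\Gamma(X)=\Li(X^2)+O(X^{3/2+\theta/2+\epsilon}).
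\end{equation}
\end{thm}

In \cite{BF} this is deduced, through the explicit formula of Nakasuji \cite{Nak},
from a bound for an exponential sum over the non-zero Laplace eigenvalues
$1+r_j^2$ of $\Gamma\backslash\HH^3$. We argue in the opposite direction and recover
that bound, \cite[Theorem 1.1]{BF}, as a consequence.

\begin{thm}\label{thm:spectral}
If $1\le T\le X^{1/2}$, then
\[
S(T,X):=\sum_{0<r_j\le T}X^{ir_j}\ll TX^{1/2+\theta/2+\epsilon}.
\]
\end{thm}

Both theorems come from a mean value estimate for Zagier's $L$-function
$\LL_n(s)$ of discriminant $n^2-4$, defined in \eqref{Ldef}. Here $n$ belongs to
\[
\TT=\Z[i]\setminus\{0,\pm1,\pm2\}.
\]

\begin{thm}\label{thm:mean}
Let $R\ge1$ and let $\Omega$ be a closed convex subset of the disc $|z|\le R$ with
non-empty interior. Then, uniformly in $\Omega$,
\[
\sum_{n\in\TT\cap\Omega}\LL_n(1)=\area(\Omega)+O(R^{1+\theta+\epsilon}).
\]
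\end{thm}

Counting geodesics by averaging these $L$-values is an idea of Kuznetsov
\cite{Kuz}, developed for short intervals on the modular surface by Bykovskii
\cite{Byk} and by Soundararajan and Young \cite{SY}. The work closest to ours is
that of Balog, Bir\'o, Cherubini and Laaksonen \cite{BBCL}, who transferred the
method to the Picard group. They average over annuli, using Poisson summation and
Bessel functions as in the circle problem. For a long interval this gives the
exponent $8/5+2\theta/5$, which is weaker than \eqref{pgt}. They reach
$3/2+2\theta/7$ by adding a spectral explicit formula and a bound for $S(T,X)$.
Further improvements, also by spectral methods, are given in
\cite{BF2,Kaneko,LiQi,Qi}; for instance, Li and Qi obtain the unconditional
exponent $36/23$. We do not claim a new exponent.

What is new here is the shape of the regions of summation. On a square of side $H$
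the exponential sums involved are products of two geometric progressions, and the
argument of \cite[Theorem 3.2]{SY} gives the error $O(HR^{\theta+\epsilon})$. This
is proportional to the side of the square. The dyadic decomposition of Whitney
\cite{Whitney} cuts $\TT\cap\Omega$ into squares whose sides add up to
$O(R\log 2R)$, and Theorem~\ref{thm:mean} follows. The gain comes from truncating
the Dirichlet series at a different point for each size of square.

The proof of Theorem~\ref{thm:pgt} uses only \eqref{subconvexity}, Weil's bound
and textbook facts. It needs no trace formula, no explicit formula and no Bessel or
hypergeometric functions. In particular, the first moment of Rankin--Selberg
$L$-functions, which takes up most of \cite{BF}, does not appear. The Selberg trace
formula is used only to deduce Theorem~\ref{thm:spectral}.

\section{Description of the problem}\label{sec:problem}

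The facts recalled here can be found in \cite[Chapter 5]{EGM}. We count hyperbolic
elements among the loxodromic ones. A loxodromic $P\in\Gamma$ is conjugate in
$\PSL(2,\C)$ to $\diag(a,a^{-1})$ with $|a|>1$, and its \emph{norm} is
$N(P)=|a|^2$. Only finitely many conjugacy classes $\{P\}$ have norm below a given
bound. The centralizer of $P$ in $\Gamma$ is the direct product of a finite cyclic
group, of order $m(P)$, and an infinite cyclic group generated by a loxodromic
element $P_0$. We call $P$ \emph{primitive} if $N(P)=N(P_0)$. Put
\begin{equation}\label{Lambda}
\Lambda(P)=\frac{\log N(P_0)}{m(P)|a-a^{-1}|^2}
\end{equation}
and, summing over loxodromic classes,
\[
\Psi_\Gamma(X)=\sum_{N(P)\le X}\log N(P_0),\qquad
\Theta(X)=\sum_{N(P)\le X}\Lambda(P).
\]
The weight $\log N(P_0)$ in $\Psi_\Gamma$ may be replaced by $N(P)\Lambda(P)$; we
prove \eqref{pgt} for both choices.

An element of $\Gamma$ is loxodromic exactly when its trace is $\pm n$ with
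$n\in\TT$. We may then write $n=a+a^{-1}$, so that $|a-a^{-1}|^2=|n^2-4|$. The
polynomial $x^2-nx+1$ is irreducible over $\kk$, since a root in $\kk$ would be a
unit of $\Z[i]$.

For $X>1$ let $\Omega_X$ be the solid ellipse centred at $0$ with horizontal
semi-axis $X^{1/2}+X^{-1/2}$ and vertical semi-axis $X^{1/2}-X^{-1/2}$. The map
$a\mapsto a+a^{-1}$ is injective for $|a|>1$ and sends the annulus $1<|a|^2\le X$
onto $\Omega_X\setminus[-2,2]$. Hence
\begin{equation}\label{ellipse}
N(P)\le X\iff n\in\Omega_X,\qquad \area(\Omega_X)=\pi(X-X^{-1}).
\end{equation}

\section{Notation and preliminary results}

The number $\epsilon>0$ is arbitrarily small and may change from line to line.
Implied constants may depend on $\epsilon$ and on the constants in
\eqref{subconvexity}. A sum over $(q)$ runs over the non-zero ideals of $\Z[i]$.
We write $\varphi$ for Euler's function of $\Z[i]$ and $\tau(q)\ll|q|^\epsilon$ for
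the number of ideals dividing $q$.

The function $\zeta_\kk(s)=\sum_{(q)}|q|^{-2s}$ has residue $\pi/4$ at its only
pole $s=1$ and grows polynomially in vertical strips. Its reciprocal is holomorphic
and polynomially bounded for $\Re s\ge1$.

Let $e[z]=\exp(2\pi i\Re z)$ and let $x^*$ be the inverse of $x$ modulo $q$. We use
Weil's bound \cite[(3.5)]{Mot} in the form
\begin{equation}\label{Weil}
S(h,h;q):=\sum_{\substack{x\Mod{q}\\(x,q)=1}}e\left[\frac{h(x+x^*)}{q}\right]
\ll|q|^{1+\epsilon}\,|(h,q)|.
\end{equation}

For $n,q\in\Z[i]$ with $q\ne0$ let
\[
\rho_q(n)=\#\{x\Mod{q}:\ x^2-nx+1\equiv0\Mod{q}\}.
\]
For $n\in\TT$ and $\Re s>1$ define $\LL_n(s)$ by
\begin{equation}\label{Ldef}
\sum_{(q)}\frac{\rho_q(n)}{|q|^{2s}}=\frac{\zeta_\kk(s)}{\zeta_\kk(2s)}\LL_n(s).
\end{equation}
This is the Gaussian version of a function of Zagier \cite{Z}. Szmidt
\cite{Szmidt} computed its Euler factors, but an upper bound is enough for us.

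\begin{lem}\label{lem:L}
For $n\in\TT$ the function $\LL_n(s)$ continues holomorphically to $\Re s>0$. It is
polynomially bounded for $\Re s\ge1/2$, and
\[
\LL_n(1/2+it)\ll(1+|t|)^A|n|^{2\theta+\epsilon}.
\]
\end{lem}

\begin{proof}
Let $\chi_D$ be the character of $\kk(\sqrt{n^2-4})/\kk$, so that $D\mid n^2-4$.
Since $\rho_q(n)$ is multiplicative in $q$, we can compare Euler factors. Let $p$ be
a Gaussian prime and put $z=|p|^{-2s}$.

If $p\nmid n^2-4$, then $x^2-nx+1$ has $1+\chi_D(p)$ roots modulo $p$, all simple.
Hensel's lemma gives
\[
\sum_{j\ge0}\rho_{p^j}(n)z^j=1+\frac{(1+\chi_D(p))z}{1-z}=\frac{1+z}{1-\chi_D(p)z}.
\]
The Euler factor of $\zeta_\kk(s)/\zeta_\kk(2s)$ is $1+z$, and therefore
\begin{equation}\label{factor}
\LL_n(s)=L(s,\chi_D)\prod_{(p)\mid n^2-4}
\Biggl(\frac{1-\chi_D(p)z}{1+z}\sum_{j\ge0}\rho_{p^j}(n)z^j\Biggr).
\end{equation}

Now let $p^v\,\|\,n^2-4$ with $v\ge1$. Suppose that $x$ is a root modulo $p^j$ and
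put $b=2x-n$. Then $b^2\equiv n^2-4$ modulo $p^j$, and $x+u$ is a root if and only
if $p^j\mid u(u+b)$. If $j\le v$, we use that one of $u$, $u+b$ has valuation at
least $j/2$. If $j>v$, then $b$ has valuation $v/2$, so one of $u$, $u+b$ has
valuation at most $v/2$ and the other at least $j-v/2$. In both cases
\[
\rho_{p^j}(n)\le2|p|^{\min(j,v)}.
\]
Thus the product in \eqref{factor} is holomorphic for $\Re s>0$. For $\Re s\ge1/2$
we have $|z|\le|p|^{-1}\le2^{-1/2}$, so the factor at $p$ has modulus at most
$6(2v+6)\le(v+1)^6$. The product is then at most $\tau(n^2-4)^6\ll|n|^\epsilon$ in
modulus, and the lemma follows from \eqref{subconvexity}.
\end{proof}

\section{Exact formula for the classes of a given trace}

The next lemma is a form of the class number formula, known in this context as the
Kuznetsov--Bykovskii formula; see \cite[Theorem 1.4]{CWZ} and also
\cite{Sarnak,Szmidt}. To fix the normalisation we include a proof. It is the
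classical double count of Dirichlet, as used by Zagier \cite{Z}.

\begin{lem}\label{lem:class}
For $n\in\TT$ we have
\[
\sum_{\{P\}:\ \tr P=\pm n}\Lambda(P)=\frac{2}{\pi}\LL_n(1).
\]
\end{lem}

\begin{proof}
Let $G=\SL(2,\Z[i])$. Since $n\ne-n$, the classes $\{P\}$ in the sum correspond
bijectively to the conjugacy classes of matrices $\gamma\in G$ of trace $n$, and the
centralizer $C(\gamma)\subset G$ is the full preimage of the centralizer of $P$.

Consider pairs $(\gamma,w)$, where $\gamma\in G$ has trace $n$ and $w\in\Z[i]^2$ is
a column with coprime entries. The action
$g(\gamma,w)=(g\gamma g^{-1},gw)$ of $G$ preserves $q=\det(w,\gamma w)$, and
$q\ne0$ because $\gamma$ has no eigenvalue in $\kk$. We count in two ways the number
$M(Y)$ of orbits with $|q|^2\le Y$.

First move $w$ to $(1,0)^t$. Then
$\gamma=\left(\begin{smallmatrix}x&*\\q&n-x\end{smallmatrix}\right)$ is determined
by $x$ and $q$, which are subject only to $q\mid x^2-nx+1$. The stabiliser of $w$
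consists of the matrices
$\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$, which replace $x$ by
$x+uq$. As each ideal has four generators,
\begin{equation}\label{count1}
M(Y)=4\sum_{(q):\ |q|^2\le Y}\rho_q(n).
\end{equation}

Next fix one $\gamma$ in each class and count the vectors $w$ modulo $C(\gamma)$.
Diagonalise $\gamma$ by an element of $\SL(2,\C)$; this preserves volume in $\C^2$.
In the new coordinates $(w_1,w_2)$ we have $|q|^2=|n^2-4|\,|w_1w_2|^2$, and
$C(\gamma)$ is diagonal. A lift of $P_0$ multiplies $|w_1/w_2|$ by
$N(P_0)^{\pm1}$, while the torsion subgroup, of order $2m(P)$, acts freely and
preserves $|w_1/w_2|$. So each orbit to be counted has exactly $2m(P)$ points in
$Y^{1/4}F$, where
\[
F=\{0<|n^2-4|\,|w_1w_2|^2\le1,\quad 1\le|w_1/w_2|<N(P_0)\}.
\]
This region is bounded and has piecewise smooth boundary. Integration in the
variables $|w_1|^2$, $|w_2|^2$ gives $\vol(F)=\pi^2\log N(P_0)/|n^2-4|$. Columns
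with coprime entries have density $1/\zeta_\kk(2)$ by M\"obius inversion. Hence, as
$Y\to\infty$ with $n$ fixed,
\begin{equation}\label{count2}
M(Y)\sim\frac{\pi^2Y}{2\zeta_\kk(2)}\sum_{\{P\}:\ \tr P=\pm n}\Lambda(P).
\end{equation}

By \eqref{count1} and partial summation, the limit of $M(Y)/(4Y)$ equals the residue
of \eqref{Ldef} at $s=1$, which is $\pi\LL_n(1)/(4\zeta_\kk(2))$. Comparison with
\eqref{count2} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm:pgt} and \ref{thm:spectral}}

In this section we assume Theorem~\ref{thm:mean}. Each loxodromic class has two
traces $\pm n$, so Lemma~\ref{lem:class}, \eqref{ellipse} and
Theorem~\ref{thm:mean} with $R=2X^{1/2}$ give
\begin{equation}\label{Theta}
\Theta(X)=\frac1\pi\sum_{n\in\TT\cap\Omega_X}\LL_n(1)
=X+O(X^{1/2+\theta/2+\epsilon}).
\end{equation}

\subsection{The counting functions}

Partial summation in \eqref{Theta} yields
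\begin{equation}\label{NLambda}
\sum_{N(P)\le X}N(P)\Lambda(P)=\frac{X^2}{2}+O(X^{3/2+\theta/2+\epsilon}).
\end{equation}
It remains to change the weight. By \eqref{Lambda},
\begin{equation}\label{weights}
\log N(P_0)=m(P)\bigl(N(P)+O(1)\bigr)\Lambda(P).
\end{equation}

Suppose that $m=m(P)>1$. Then a lift $\gamma\in G$ of $P$ commutes with an element
of $G$ having eigenvalues $e^{\pm\pi i/m}$. Its trace $2\cos(\pi/m)$ is an integer,
so $m\le3$. This element is not scalar, so it equals $\alpha+\beta\gamma$ with
$\alpha,\beta\in\kk$ and $\beta\ne0$. It follows that the eigenvalue $a$ of $\gamma$
is a unit of $\Q(e^{\pi i/6})$. The unit group of this field has rank one, so only
$O(\log X)$ traces with $N(P)\le X$ arise in this way. For each of them
$\LL_n(1)\ll X^{1/2+\theta/2+\epsilon}$, by Theorem~\ref{thm:mean} applied to the
disc of radius $1/2$ about $n$. By Lemma~\ref{lem:class}, the classes with $m(P)>1$
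therefore contribute $O(X^{3/2+\theta/2+\epsilon})$ both to \eqref{NLambda} and to
$\Psi_\Gamma(X)$.

For the other classes the two sums differ by $O(\Theta(X))=O(X)$, in view of
\eqref{weights}. This proves the first estimate in \eqref{pgt}.

A non-primitive class with $m(P)=1$ is a power of a primitive class of norm at most
$X^{1/2}$. Such classes contribute $O(\Psi_\Gamma(X^{1/2})\log X)=O(X\log X)$ to
$\Psi_\Gamma(X)$. So the asymptotic formula for $\Psi_\Gamma(X)$ also holds for the
sum over primitive classes alone, and partial summation gives the second estimate in
\eqref{pgt}. \qed

\subsection{The spectral exponential sum}

Write $\hat g(r)=\int_\R g(u)e^{iru}du$. We need three standard facts. First, all
the $r_j$ may be taken real and positive \cite[Proposition 2]{Szmidt}. Second, for
$t\ge0$ we have (see \cite[Section 2.1]{BCCFL})
\begin{equation}\label{Weyl}
\#\{j:\ t\le r_j\le t+1\}\ll(1+t)^2.
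\end{equation}
Third, for even $g\in C_c^\infty(\R)$ the Selberg trace formula
(\cite[Section 6.5]{EGM}, normalised as in \cite[Section 2.2]{BCCFL}) gives
\begin{multline}\label{Selberg}
\hat g(i)+\sum_j\hat g(r_j)=\sum_{\{P\}}\Lambda(P)g(\log N(P))\\
+O\left(|g''(0)|+\int_\R|g(u)|\,du+\int_\R|\hat g(r)|(1+|r|)\,dr\right).
\end{multline}
Indeed, the identity contributes a multiple of $g''(0)$. The other terms not
displayed are multiples of $g(0)$ and $\hat g(0)$, integrals of $g$ against bounded
functions, and integrals of $\hat g(r)$ against the logarithmic derivatives of
$\Gamma(1+ir)$ and of the scattering function $\xi(1-ir)/\xi(1+ir)$, where
$\xi(s)=\pi^{-s}\Gamma(s)\zeta_\kk(s)$. These derivatives are $O(1+|r|)$.

We may assume that $X\ge3$. Fix a smooth function $\phi$ supported in $[-1,1]$ with
$\phi(0)=1$, and put
\[
f(u)=\frac{\phi(u)}{2\pi}\int_0^Te^{-itu}dt,\qquad
g(u)=f(u-\log X)+f(-u-\log X).
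\]
Then $f(u)\ll T$ and $f'(u)\ll T\min(T,|u|^{-1})$, and $g$ vanishes near $0$.
Moreover, $\hat g(r)=X^{ir}\hat f(r)+X^{-ir}\hat f(-r)$, where
\[
\hat f(r)=\frac1{2\pi}\int_0^T\hat\phi(r-t)\,dt
=\mathbf 1_{(0,T]}(r)+O\left((1+|r|)^{-4}+(1+|r-T|)^{-4}\right).
\]
By \eqref{Weyl} we have $\sum_j\hat g(r_j)=S(T,X)+O(T^2)$. The error term in
\eqref{Selberg} is $O(T^2)$, and $\hat g(i)=\int_0^\infty g(u)e^udu+O(T)$.
Integrating by parts and using \eqref{Theta}, we conclude that
\begin{align*}
S(T,X)&=-\int_0^\infty f'(u-\log X)\bigl(\Theta(e^u)-e^u\bigr)du+O(T^2)\\
&\ll X^{1/2+\theta/2+\epsilon}\,T\log 2T+T^2.
\end{align*}
Since $T\le X^{1/2}$, this proves Theorem~\ref{thm:spectral}. \qed

\section{Proof of Theorem \ref{thm:mean}}

For a positive integer $H$, a \emph{square of side $H$} is a set
\[
B=\{n_0+x+iy:\ x,y\in\Z,\ 0\le x,y<H\},\qquad n_0\in\Z[i].
\]
We first sum over a square the coefficients
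\[
\delta_q(n)=\rho_q(n)-\varphi(q)/|q|^2.
\]

\begin{lem}\label{lem:completion}
For any square $B$ of side $H$ and any $q\ne0$ we have
\[
\sum_{n\in B}\delta_q(n)\ll(H+|q|)|q|^\epsilon.
\]
\end{lem}

\begin{proof}
The congruence $x^2-nx+1\equiv0\Mod{q}$ says that $x$ is invertible and
$n\equiv x+x^*$. By orthogonality of additive characters,
\[
\rho_q(n)=\frac1{|q|^2}\sum_{h\Mod{q}}S(h,h;q)\,e[-hn/q].
\]
The term $h\equiv0$ is $\varphi(q)/|q|^2$. In the other terms write $-h/q=b/d$ in
lowest terms, so that $S(h,h;q)\ll|q|^{2+\epsilon}/|d|$ by \eqref{Weil}. Then
\begin{equation}\label{completion}
\sum_{n\in B}\delta_q(n)\ll|q|^\epsilon\sum_{(d)\mid q}\frac1{|d|}
\sum_{\substack{b\Mod{d}\\b\not\equiv0}}\Bigl|\sum_{n\in B}e[nb/d]\Bigr|.
\end{equation}
Choose the representatives $b$ so that $b/d=\alpha+i\beta$ with
$\alpha,\beta\in[-1/2,1/2]$. The sum over $n$ is a product of two geometric
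progressions, and its modulus is at most
\[
\min(H,|\alpha|^{-1})\min(H,|\beta|^{-1}).
\]
Let $j$ and $l$ be integers nearest to $2|d|\alpha$ and $2|d|\beta$, so that
$|j|,|l|\le2|d|$. The points $b/d$ are at distance at least $1/|d|$ from each other
and from $0$. Hence the pairs $(j,l)$ are distinct and different from $(0,0)$. The
first minimum is at most $H$ if $j=0$ and is $O(|d|/|j|)$ otherwise, and likewise
for the second. So the sum over $b$ is
\[
\ll H|d|\log(2|d|)+|d|^2\log^2(2|d|).
\]
Inserting this in \eqref{completion} and using $\tau(q)\ll|q|^\epsilon$, we obtain
the lemma.
\end{proof}

The next lemma is the analogue for squares of \cite[Theorem 3.2]{SY}. As in
\cite{AR}, we work with the residue of \eqref{Ldef}, which avoids a M\"obius
convolution.

\begin{lem}\label{lem:square}
Let $B\subset\TT$ be a square of side $H$ lying in the disc $|z|\le R$. Then
\[
\sum_{n\in B}\bigl(\LL_n(1)-1\bigr)\ll HR^{\theta+\epsilon}.
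\]
\end{lem}

\begin{proof}
Let $V\ge1$ and $n\in B$. We have
$\sum_{(q)}\varphi(q)|q|^{-2-2s}=\zeta_\kk(s)/\zeta_\kk(s+1)$, so \eqref{Ldef} and
Mellin inversion give
\[
\frac1V\sum_{(q)}\delta_q(n)e^{-|q|^2/V}
=\frac1{2\pi i}\int_{(2)}
\left(\frac{\LL_n(s)}{\zeta_\kk(2s)}-\frac1{\zeta_\kk(s+1)}\right)
\zeta_\kk(s)\Gamma(s)V^{s-1}ds.
\]
Move the contour to $\Re s=1/2$. The only possible pole is at $s=1$, and
Lemma~\ref{lem:L} shows that the right-hand side equals
\[
\frac{\pi}{4\zeta_\kk(2)}\bigl(\LL_n(1)-1\bigr)+O(R^{2\theta+\epsilon}V^{-1/2}).
\]
Summing over $n\in B$ and applying Lemma~\ref{lem:completion} on the left, we get
\[
\sum_{n\in B}\bigl(\LL_n(1)-1\bigr)
\ll(H+V^{1/2})V^\epsilon+H^2R^{2\theta+\epsilon}V^{-1/2}.
\]
Since $H\le3R$, the choice $V=H^2R^{2\theta}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Call a square \emph{dyadic} if $H\in\{1,2,4,\dots\}$ and $n_0\in H\Z[i]$. Two dyadic
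squares are nested or disjoint, and each single point of $\Z[i]$ is a dyadic square.
Therefore $\TT\cap\Omega$ is the disjoint union of the maximal dyadic squares that
it contains. Their sides are at most $3R$.

We claim that $O(R/H)$ of these squares have side $H$. Let $B$ be one of them and
let $B'\supset B$ be the dyadic square of side $2H$. By maximality, $B'$ contains
one of the points $0,\pm1,\pm2$ or a point outside $\Omega$. The first case occurs
for at most five squares $B'$. In the second case the convex hull of $B'$ meets the
boundary of $\Omega$. By convexity this boundary has length at most $2\pi R$, so it
is a union of $O(R/H)$ arcs of length at most $H$, and each arc meets $O(1)$ such
hulls. As each $B'$ contains four dyadic squares of side $H$, the claim follows.

Applying Lemma~\ref{lem:square} to every maximal square, we obtain
\[
\sum_{n\in\TT\cap\Omega}\bigl(\LL_n(1)-1\bigr)
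\ll\sum_{1\le H=2^j\le3R}\frac RH\cdot HR^{\theta+\epsilon}
\ll R^{1+\theta+2\epsilon}.
\]
Finally, $\#(\TT\cap\Omega)=\area(\Omega)+O(R)$, because the boundary of $\Omega$
meets $O(R)$ unit cells of the lattice $\Z[i]$.
\end{proof}

\end{document}
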